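\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\Iz}{\mathrm{I}_0^*}
\newcommand{\E}{\mathrm{E}}

\title{Rank, Renormalization Group Flows, and a Sharp $a$-Theorem\\ in Six-Dimensional $(1,0)$ Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We find the smallest amount by which the $a$-anomaly can decrease along a tensor branch flow, for all six-dimensional superconformal field theories in the conventional F-theory classification. Every such flow out of a theory of rank $r$ has $\Delta a\geq \frac{48}{7}r(r+1)$, and the theory itself has $a\geq\frac{16}{7}r(r+1)(r+2)+r$. Both bounds are attained by M5-branes, and the second by no other theory. Thus cubic growth with the rank is a universal lower bound. The bound on $\Delta a$ survives when massless vector multiplets are assigned a positive value of $a$ in place of the negative one suggested by their 't Hooft anomalies. We determine the exact range of values for which both tensor branch flows and the Higgs mechanism decrease $a$. We also obtain sharp bounds on the decrease of the three $c$-anomalies.
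\end{abstract}

\tableofcontents

\section{Introduction}

The coefficient $a$ of the Euler density in the Weyl anomaly is expected to count the degrees of freedom of an even-dimensional conformal field theory. In two and four dimensions it decreases along unitary renormalization group (RG) flows \cite{Zam,Cardy,KS}. In six dimensions the dilaton argument of \cite{KS} does not fix the sign of $\Delta a=a_{\rm UV}-a_{\rm IR}$ \cite{Elvang}, and what is known relies on supersymmetry.

Building on work with $(2,0)$ supersymmetry \cite{MS,CDY}, C\'ordova, Dumitrescu and Intriligator \cite{CDI} expressed the $a$-anomaly of a $(1,0)$ superconformal field theory (SCFT) through its 't Hooft anomalies,
\begin{equation}\label{aformula}
a=\frac{16}{7}(\alpha-\beta+\gamma)+\frac67\,\delta~,\qquad
\mathcal I_8=\frac{1}{4!}\left(\alpha c_2^2(R)+\beta c_2(R)p_1+\gamma p_1^2+\delta p_2\right),
\end{equation}
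where a free $(2,0)$ tensor multiplet has $a=1$. They showed that $\Delta a$ is a sum of squares on the tensor branch, so that $\Delta a>0$. They later showed that $a>0$ for SCFTs with a tensor branch \cite{CDI2group}, and derived similar formulas for the $c$-anomalies \cite{CDIc}, which had been proposed in \cite{BTc,YZ}. Other linear combinations of 't Hooft anomalies were tested for monotonicity in \cite{HR}. Families of Higgs branch flows are treated in \cite{MRT,BL,BZ}, among other places.

These results leave two questions about the tensor branch. First, they give the signs of $a$ and $\Delta a$, but not their size. The $N^3$ growth of $a$ is familiar in many families of theories. We are not aware of an argument that it is unavoidable, or that any particular theory minimizes $a$ at a given rank.

Second, almost every tensor branch contains massless vector multiplets, which are not conformal. In \cite{CDI} their contribution is defined by \eqref{aformula} to be $a_v=-\frac{251}{210}$. As pointed out there, this makes $a_{\rm IR}$ negative in many examples, and it makes $a$ increase under the Higgs mechanism. A larger $a_v$ would remove both features, but $\Delta a$ would then no longer be a sum of squares.

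In this paper we answer both questions for the SCFTs of the conventional F-theory classification \cite{HMV,HMRV}. Consider such a theory, with a connected configuration of $r$ curves, so that $r$ is the dimension of its tensor branch. We show that every non-trivial tensor branch flow satisfies
\begin{equation}\label{main1}
\Delta a\geq\frac{48}{7}\,r(r+1)~.
\end{equation}
If the curves that stay collapsed in the IR form a connected configuration of rank $s\geq0$, then
\begin{equation}\label{main2}
\Delta a\geq\frac{16}{7}\Big(r(r+1)(r+2)-s(s+1)(s+2)\Big)~.
\end{equation}
Both inequalities hold for every $a_v\leq\frac{452}{105}\approx4.3$, which includes the value used in \cite{CDI}. They are saturated for all $r$ and $s$ by flows between $A$-type $(2,0)$ theories. For the SCFT itself we find
\begin{equation}\label{main3}
a\geq\frac{16}{7}\,r(r+1)(r+2)+r~,
\end{equation}
with equality only for the $(2,0)$ theory of type $A_r$. In particular, every interacting theory in this class has $a\geq\frac{103}{7}$, and its rank is less than $(7a/16)^{1/3}$.

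Our inputs are the formula \eqref{aformula}, the Green-Schwarz (GS) couplings of \cite{OSTY,Intriligator}, and the facts about F-theory bases listed in section \ref{sec:data}. We make no claim about frozen F-theory constructions \cite{frozen}, about flows that move an interacting sector onto its Higgs branch, or about flows that break supersymmetry.

In section \ref{sec:review} we review the tensor branch and write $\Delta a$ in terms of the inverse Dirac pairing. In section \ref{sec:sharp} we derive \eqref{main1}, \eqref{main2} and \eqref{main3} from a single inequality, which states that each entry of a certain vector is at least $r/2$.

Section \ref{sec:proof} proves that inequality, and is the core of the paper. We use the vanishing orders of the Weierstrass model to turn the Dirac pairing into an electrical network, which we reduce from its leaves inward. Examples are given in section \ref{sec:examples}.

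In section \ref{sec:vectors} we show that tensor branch flows and the Higgs mechanism both decrease $a$ if and only if
\begin{equation}\label{window}
-\frac{11}{210}<a_v<\frac{18797}{3255}\approx5.77~.
\end{equation}
In section \ref{sec:c} we bound the decrease of the $c$-anomalies. Appendix \ref{app} explains that the mutual information of the free vector multiplet gives $a_v=\frac1{14}$, which lies in this range.

\section{Anomalies on the Tensor Branch}
\label{sec:review}

\subsection{F-Theory Data}
\label{sec:data}

The generic point of the tensor branch is described by a tree $T$ of $r$ smooth rational curves $C_i$, which meet transversely \cite{HMV,HMRV}. We write $i\sim j$ if two curves meet. The Dirac pairing $\eta_{ij}=-C_i\cdot C_j$ is positive definite, with $\eta_{ii}=n_i$ and $\eta_{ij}=-1$ for $i\sim j$. We use the following known facts.

\begin{itemize}
\item[1.)] The base admits a Weierstrass model $y^2=x^3+fx+g$, for instance the maximally Higgsed one, in which $(f,g)$ do not vanish to orders $(4,6)$ along any $C_i$ or at any intersection of two of them.

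\item[2.)] Delete the curves with $n_i=1$. Each remaining component either consists of curves with $n_i=2$, or is one of the non-Higgsable clusters of Morrison and Taylor \cite[Table 2]{MT}. These are listed in Table \ref{tab:nhc}. The vanishing orders of $f,g$ and the gauge algebras on a cluster are at least those shown.

\item[3.)] A curve carries either no gauge algebra or a simple one, $\mathfrak g_i$. In the latter case $n_i$ is at most the number $n_{\max}$ in Table \ref{tab:lambda} \cite[section 6.1]{HMRV}.
\end{itemize}

\begin{table}[h]
\centering
\small
\begin{tabular}{lll}
\toprule
$n_i$ & Minimal fiber types & Minimal gauge algebras\\
\midrule
$3$ & $\IV$ & $\mathfrak{su}(3)$\\
$4$ & $\Iz$ & $\mathfrak{so}(8)$\\
$5$ or $6$ & $\IV^*$ & $\mathfrak f_4$ or $\mathfrak e_6$, respectively\\
$7$ or $8$ & $\III^*$ & $\mathfrak e_7$\\
$12$ & $\II^*$ & $\mathfrak e_8$\\
$(2,3)$ & $\III,\ \Iz$ & $\mathfrak{su}(2),\ \mathfrak g_2$\\
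$(2,2,3)$ & $\II,\ \IV,\ \Iz$ & none, $\mathfrak{su}(2),\ \mathfrak g_2$\\
$(2,3,2)$ & $\III,\ \Iz,\ \III$ & $\mathfrak{su}(2),\ \mathfrak{so}(7),\ \mathfrak{su}(2)$\\
\bottomrule
\end{tabular}
\caption{Non-Higgsable clusters.}
\label{tab:nhc}
\end{table}

These properties are inherited by every connected subset of $T$.

\subsection{The Change in the $a$-Anomaly}

Let $h_i$ and $d_i$ be the dual Coxeter number and the dimension of $\mathfrak g_i$. For a curve without gauge algebra set $h_i=1$ and $d_i=0$. Define
\begin{equation}
k_i=2-n_i~,\qquad v_i=h_i+\tfrac14k_i~.
\end{equation}
Then $v_i\geq1$ always, and $v_i\geq\frac54$ unless $C_i$ is a $-2$ curve without gauge algebra. The GS contribution to the anomaly polynomial is \cite{OSTY,Intriligator}
\begin{equation}\label{GS}
\tfrac12(\eta^{-1})_{ij}\left(h_ic_2(R)-\tfrac14k_ip_1\right)\left(h_jc_2(R)-\tfrac14k_jp_1\right).
\end{equation}
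For $S\subset T$, let $\eta_S$ and $v_S$ be the restrictions to $S$, and put
\begin{equation}
X(S)=\eta_S^{-1}v_S~,\qquad Q(S)=v_S\cdot\eta_S^{-1}v_S~.
\end{equation}
Substituting \eqref{GS} and the free-field anomalies into \eqref{aformula} gives
\begin{equation}\label{aT}
a=\frac{192}{7}\,Q(T)+\frac{11n_h+199r-251n_v}{210}~.
\end{equation}
Here $n_h\geq0$ and $n_v=\sum_id_i$ count the hypermultiplets and vector multiplets at a generic point of the tensor branch.

A tensor branch flow is labeled by the proper subset $S\subset T$ of curves that stay collapsed. Its IR theory consists of the SCFTs of the components of $S$, free tensor multiplets and hypermultiplets, and IR-free vector multiplets for the $\mathfrak g_i$ with $i\notin S$. We assign to each of these vector multiplets the value
\begin{equation}
a_v=-\frac{251}{210}+\lambda~,
\end{equation}
so that $\lambda=0$ is the choice of \cite{CDI}. Anomaly matching then gives
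\begin{equation}\label{Deltaa}
\Delta a=\frac{192}{7}\big(Q(T)-Q(S)\big)-\lambda\sum_{i\notin S}d_i~.
\end{equation}

\subsection{Expanding One Curve}

Any flow is a sequence of steps, each of which removes one curve $i$ from a connected set $U$ of collapsed curves. Eliminating the other curves from the linear system $\eta_UX=v_U$ gives
\begin{equation}\label{schur}
Q(U)-Q(U\setminus i)=X_i(U)\,V_i~,\qquad X_i(U)=\frac{V_i}{N_i}~,
\end{equation}
where
\begin{equation}\label{VN}
V_i=v_i+\sum_{j\sim i}X_j(U\setminus i)~,\qquad N_i=n_i-\sum_{j\sim i}\big(\eta_{U\setminus i}^{-1}\big)_{jj}~.
\end{equation}
The sums run over neighbors in $U$, one for each component of $U\setminus i$. A positive definite matrix with non-positive off-diagonal entries has an inverse with non-negative entries. Therefore $0<N_i\leq n_i$, and
\begin{equation}\label{crude}
V_i\geq v_i~,\qquad X_i(U)\geq\frac{v_i}{n_i}~.
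\end{equation}

\section{The Sharp $a$-Theorem for Tensor Branch Flows}
\label{sec:sharp}

In section \ref{sec:proof} we will prove that for every connected $U\subset T$ and every $i\in U$,
\begin{equation}\label{key}
X_i(U)\geq\frac{|U|}{2}~.
\end{equation}
Here we derive its consequences.

\subsection{Bounds on $\Delta a$}

Let $m=|U|$. Applying \eqref{key} to each component of $U\setminus i$ gives $V_i\geq\frac12(m+1)+(v_i-1)$. We multiply by $X_i(U)$, and use \eqref{key} in the first term and \eqref{crude} in the second. The change of $a$ in one step then obeys
\begin{equation}\label{step}
\Delta a\geq\frac{48}{7}\,m(m+1)+\left(\frac{192}{7}\,\frac{v_i(v_i-1)}{n_i}-\lambda d_i\right).
\end{equation}
If $d_i=0$, the bracket is non-negative. Otherwise define
\begin{equation}
\lambda_1=\frac{192}{7}\,\frac{v_i(v_i-1)}{n_id_i}~,\qquad\lambda_2=\frac{192}{7}\,\frac{v_i^2}{n_id_i}~.
\end{equation}
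Both decrease with $n_i$ at fixed $\mathfrak g_i$, so it suffices to evaluate them at $n_{\max}$. This is done in Table \ref{tab:lambda}. For $\mathfrak{so}(N)$ we have $\lambda_1=\frac{96}{7}\cdot\frac{N-5/2}{N}\cdot\frac{N-7/2}{N-1}$, which increases with $N$, and similarly for $\lambda_2$.

\begin{table}[h]
\centering
\small
\begin{tabular}{lccccc}
\toprule
$\mathfrak g$ & $n_{\max}$ & $v$ & $d$ & $\lambda_1\geq$ & $\lambda_2\geq$\\
\midrule
$\mathfrak{sp}(N)$, $N\geq2$ & $1$ & $N+5/4$ & $N(2N+1)$ & $96/7$ & $96/7$\\
$\mathfrak{su}(N)$, $N\neq3$ & $2$ & $N$ & $N^2-1$ & $64/7$ & $96/7$\\
$\mathfrak{su}(3)$ & $3$ & $11/4$ & $8$ & $11/2$ & $8.64$\\
$\mathfrak g_2$ & $3$ & $15/4$ & $14$ & $6.73$ & $9.18$\\
$\mathfrak{so}(7)$ & $3$ & $19/4$ & $21$ & $7.75$ & $9.82$\\
$\mathfrak{so}(N)$, $N\geq8$ & $4$ & $N-5/2$ & $N(N-1)/2$ & $6.06$ & $7.40$\\
$\mathfrak f_4$ & $5$ & $33/4$ & $52$ & $6.30$ & $7.18$\\
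$\mathfrak e_6$ & $6$ & $11$ & $78$ & $6.44$ & $7.09$\\
$\mathfrak e_7$ & $8$ & $33/2$ & $133$ & $6.59$ & $7.01$\\
$\mathfrak e_8$ & $12$ & $55/2$ & $248$ & $6.71$ & $3025/434$\\
\bottomrule
\end{tabular}
\caption{Gauge algebras on a single curve, with $v,\lambda_1,\lambda_2$ evaluated at $n_{\max}$.}
\label{tab:lambda}
\end{table}

We see that $\lambda_1\geq\frac{11}{2}$ in all cases. For $\lambda\leq\frac{11}{2}$, i.e.\ for $a_v\leq\frac{452}{105}$, every step therefore contributes at least $\frac{48}{7}m(m+1)$. The first step of any flow has $m=r$, which proves \eqref{main1}.

If $S$ is connected or empty, we can pass from $T$ to $S$ by removing one leaf at a time. The steps then have $m=r,r-1,\ldots,s+1$, and summing them proves \eqref{main2}.

\subsection{The Theory with the Smallest $a$-Anomaly}

Call a connected configuration \emph{light} if all $n_i\leq2$, and \emph{heavy} otherwise. Define
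\begin{equation}
D=\frac{192}{7}\,Q(T)-\frac{16}{7}\,r(r+1)(r+2)~.
\end{equation}
The bound \eqref{main2} with $s=0$ and $\lambda=\frac{11}{2}$ says that $D\geq\frac{11}{2}n_v$. By \eqref{aT}, the inequality \eqref{main3} holds strictly whenever
\begin{equation}\label{need}
D>\frac{11r+251n_v}{210}~.
\end{equation}
There are three cases.

\begin{itemize}
\item[1.)] $T$ is heavy. We will see in section \ref{sec:weights} that each curve outside the clusters is a link or belongs to a tail, attached to some cluster curve $p$. Blowing down the $t$ such curves attached to $p$ lowers $n_p$ by $t$, so $t<n_p$. Hence $r\leq\sum_pn_p$, summed over cluster curves. Table \ref{tab:nhc} shows that this sum is at most $2n_v$. Then $D\geq\frac{11}{2}n_v$ implies \eqref{need}.

\item[2.)] $T$ is light and some $v_j\geq\frac54$. For light configurations the proof of \eqref{key} uses only $v_i\geq1$, so it also applies to the vector $\mathbf 1=(1,\ldots,1)$. Since $\eta^{-1}$ has non-negative entries,
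\begin{equation}
Q(T)\geq\mathbf 1\cdot\eta^{-1}\mathbf 1+2(v_j-1)(\eta^{-1}\mathbf 1)_j\geq\frac{r(r+1)(r+2)}{12}+\frac r4~.
\end{equation}
Thus $D\geq\frac{48}{7}r$. Averaging this with $D\geq\frac{11}{2}n_v$ gives \eqref{need}.

\item[3.)] All curves are $-2$ curves without gauge algebra. This is a $(2,0)$ theory of ADE type $\mathfrak g$, with $a=\frac{16}{7}h^\vee_{\mathfrak g}\dim\mathfrak g+r$ \cite{CDY}. The product $h^\vee_{\mathfrak g}\dim\mathfrak g$ equals $r(r+1)(r+2)$ for $A_r$. It is larger for $D_r$ with $r\geq4$, where it equals $2r(r-1)(2r-1)$, and for $E_{6,7,8}$, where it equals $936$, $2394$, $7440$.
\end{itemize}
This proves \eqref{main3}, together with the statement about equality.

\section{A Lower Bound on the Inverse Dirac Pairing}
\label{sec:proof}

We now prove \eqref{key}. Fix a connected $U$ and write $z_j=X_j(U)$. All curves, neighbors and clusters below are those of $U$. The $z_j$ are positive and satisfy
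\begin{equation}\label{linear}
n_jz_j=v_j+\sum_{l\sim j}z_l~.
\end{equation}

\subsection{Weights from the Weierstrass Model}
\label{sec:weights}

We first construct numbers $0\leq b_j<1$ such that
\begin{equation}\label{sub}
n_j(1-b_j)\leq2-\sum_{l\sim j}b_l~.
\end{equation}
If $U$ is light we take $b_j=0$. For the rest of this subsection $U$ is heavy.

For the Weierstrass model of section \ref{sec:data}, let
\begin{equation}
\hat b_j=\min\left(\tfrac14\,{\rm ord}_{C_j}f,\ \tfrac16\,{\rm ord}_{C_j}g\right)\in\left\{0,\tfrac16,\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34,\tfrac56\right\}.
\end{equation}
As in \cite{MT}, we constrain these by intersection theory. A generic linear combination of $f^3$ and $g^2$ is a section of $-12K$ that vanishes to order exactly $12\hat b_j$ on $C_j$. The rest of its divisor meets $C_j$ non-negatively. Since $-K\cdot C_j=2-n_j$, the $\hat b_j$ satisfy \eqref{sub}. The absence of $(4,6)$ points gives
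\begin{equation}\label{no46}
\hat b_j+\hat b_l<1\qquad(j\sim l)~.
\end{equation}

A $-1$ curve $c$ meets at most two curves. Indeed, suppose that it meets three curves $j$, and write $\hat e=1-\hat b$. Then \eqref{sub} gives $n_j\hat e_j\leq1+\hat e_c$ and $1+\hat e_c\leq\sum_j\hat e_j$. Hence $\sum_j1/n_j\geq1$, which contradicts the positivity of $\eta$.

Positivity also excludes the chains $(1,1)$, $(2,1,2)$ and $(1,2,\ldots,2,1)$, and any configuration that blows down to one containing them. So a component made of $-2$ curves is a chain, and it is met by exactly one $-1$ curve, at one of its ends. It follows that the curves outside the clusters are of two kinds:
\begin{itemize}
\item A \emph{tail} is a chain $(1,2,\ldots,2)$, possibly of length one, whose $-1$ curve meets a cluster curve and which is otherwise unattached.
\item A \emph{link} is a $-1$ curve that joins two cluster curves.
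\end{itemize}

On cluster curves we take $b_j$ to be the value for the minimal fiber type, shown in Table \ref{tab:weights}. On tails we take $b_j=0$. On a link between $j$ and $l$ we take $b_c=\max(0,b_j+b_l-1)$. Then $b\leq\hat b$ everywhere. The inequality \eqref{sub} holds on links and tails by construction. By inspection of Table \ref{tab:nhc}, it also holds at every cluster curve that meets no link with $b_c>0$.

Now suppose that $b_c>0$, and order the two neighbors so that $b_j\geq b_l$. Then $b_j\geq\frac23$ and $\hat b_c\geq\frac16$. Combining \eqref{sub} at $c$ with \eqref{no46} gives $\hat b_j\leq\frac34$ and $2\hat b_j+\hat b_l<2$. If $\hat b_j=\frac34$, this forces $b_l=\hat b_l=\frac13$. But both kinds of type $\IV$ curves already saturate \eqref{sub} without $c$, which is a contradiction. Therefore
\begin{equation}
b_j=\hat b_j=\tfrac23~,\qquad b_l=\hat b_l=\tfrac12~,\qquad b_c=\tfrac16~.
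\end{equation}
This is the exceptional link identified in \cite[section 3.3]{MT}. Since $b=\hat b$ at $j$ and $l$, and $b\leq\hat b$ at their neighbors, \eqref{sub} at these two curves follows from the same inequality for $\hat b$. So \eqref{sub} holds everywhere. We say that a link has type $\E$ if $b_c=0$, and type $\E'$ if $b_c=\frac16$.

On a tail of length $t$, numbered from its $-1$ curve, the inverse pairing is $t+1-\max(j,l)$. If the tail is attached to $p$, then
\begin{equation}\label{tail}
z_1\geq t\left(\tfrac54+z_p\right),\qquad z_j\geq z_p\quad(j=1,\ldots,t)~.
\end{equation}
By \eqref{linear}, the value of $z$ on a link exceeds the values on its neighbors. For heavy $U$ it is therefore enough to prove \eqref{key} on cluster curves.

\subsection{Reducing the Tree}
\label{sec:reduce}

Root the tree at the curve for which we want to prove \eqref{key}. We call a curve a \emph{core} curve if it is not in a tail. In the light case all curves count as core curves. For a core curve $p$, let $m_p$ be the number of curves in the subtree below $p$, including $p$ itself. Let $t_p$ be the total number of curves in the tails attached to $p$. Set
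\begin{equation}
e_p=1-b_p~,\qquad\rho_p=1/e_p~.
\end{equation}
We give the root a fictitious parent with $b=0$ and $z=0$.

To each core curve we attach a lower bound $w_p\leq e_pv_p$ and a shift $\zeta_p$. In the light case we take $w_p=1$ and $\zeta_p=0$. In the heavy case they are given in Table \ref{tab:weights}. The barred columns are used for a $(2,2,3)$ cluster in which the type $\II$ curve is the parent of the type $\IV$ curve. The fictitious parent has $\zeta=0$.

\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccccccccccc}
\toprule
 & $\E$ & $\E'$ & $\II$ & $\overline{\II}$ & $\III$ & $\IV$ & $\overline{\IV}$ & $\Iz$ & $\IV^*$ & $\III^*$ & $\II^*$\\
\midrule
$b$ & $0$ & $\frac16$ & $\frac16$ & $\frac16$ & $\frac14$ & $\frac13$ & $\frac13$ & $\frac12$ & $\frac23$ & $\frac34$ & $\frac56$\\
$\rho$ & $1$ & $\frac65$ & $\frac65$ & $\frac65$ & $\frac43$ & $\frac32$ & $\frac32$ & $2$ & $3$ & $4$ & $6$\\
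$v\geq$ & $\frac54$ & $\frac54$ & $1$ & $1$ & $2$ & $2$ & $2$ & $\frac{15}4$ & $\frac{33}4$ & $\frac{33}2$ & $\frac{55}2$\\
$w$ & $\frac54$ & $\frac{25}{24}$ & $\frac56$ & $\frac56$ & $\frac32$ & $\frac43$ & $\frac43$ & $\frac{15}8$ & $\frac{11}4$ & $\frac{33}8$ & $\frac{55}{12}$\\
$\zeta$ & $0$ & $0$ & $0$ & $-\frac1{10}$ & $\frac14$ & $\frac13$ & $\frac18$ & $\frac12$ & $\frac23$ & $\frac34$ & $\frac74$\\
$u=w-\frac12-\zeta$ & $\frac34$ & $\frac{13}{24}$ & $\frac13$ & $\frac{13}{30}$ & $\frac34$ & $\frac12$ & $\frac{17}{24}$ & $\frac78$ & $\frac{19}{12}$ & $\frac{23}8$ & $\frac73$\\
\bottomrule
\end{tabular}
\caption{Weights of the core curves in a heavy configuration.}
\label{tab:weights}
\end{table}

The shifts have two properties:
\begin{equation}\label{shifts}
y_p\equiv z_p-\zeta_p\geq0~,\qquad e_p\left(\tfrac54+\zeta_p\right)\geq\tfrac12~.
\end{equation}
The second can be read off from the table. The first holds because $n_pe_p\leq2$, so that $z_p\geq v_p/n_p\geq\frac12w_p\geq\zeta_p$.

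Starting from the leaves, define
\begin{equation}\label{LM}
L_p=\rho_p+t_p+\frac{t_p^2}{\rho_p}+\sum_cM_c~,\qquad M_p=L_p+\rho_q(\rho_p-1)~.
\end{equation}
Here $c$ runs over the core children of $p$, and $q$ is its parent. One can think of $\rho_p\rho_q$ as the resistance of the edge from $p$ to $q$, and of $L_p$ as a lower bound on the resistance from $p$ to ground. Then $M_p+\rho_q=L_p+\rho_p\rho_q$ is the usual rule for resistors in series.

We claim that every core curve $p$ satisfies
\begin{equation}\label{claim}
\Phi_p\equiv e_qz_p+b_pz_q\ \geq\ \frac{m_p}{2}+y_q\,\frac{M_p}{M_p+\rho_q}~.
\end{equation}
At the root this reads $z_p\geq\frac12|U|$, which is \eqref{key}.

We prove \eqref{claim} by induction. Multiply \eqref{linear} at $p$ by $e_p$ and use \eqref{sub}. The result is
\begin{equation}\label{balance}
(1+e_q)z_p\geq w_p+e_pz_q+\sum\Phi_c~,
\end{equation}
where the sum is over all children, including the first curves of tails, and $\Phi_c=e_pz_c+b_cz_p$. By \eqref{tail} and \eqref{shifts}, the tails together contribute at least $\frac12t_p+y_pt_p/\rho_p$. For $M=t_p+t_p^2/\rho_p$ we have $M(\rho_p-t_p)\leq t_p\rho_p$, which says that $t_p/\rho_p\geq M/(M+\rho_p)$. The core children are bounded by the inductive hypothesis. Since the function $M/(M+\rho_p)$ is subadditive for $M\geq0$, and $y_p\geq0$, we obtain
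\begin{equation}\label{merge}
\sum\Phi_c\geq\frac{m_p-1}{2}+y_p\left(1-\frac{\rho_p}{L_p}\right).
\end{equation}

For the edge from $p$ to $q$, let
\begin{equation}
R=\rho_p\rho_q~,\qquad K=w_p-\tfrac12-\zeta_p+\zeta_q~,\qquad J=e_q\zeta_p+b_p\zeta_q~.
\end{equation}
Substituting \eqref{merge} into \eqref{balance} and solving for $y_p$ gives
\begin{equation}
e_qy_p\geq\frac{L_p}{L_p+R}\left(\frac{m_p}{2}+K-J+e_py_q\right).
\end{equation}
We insert this into $\Phi_p=e_qy_p+J+b_py_q$. The coefficient of $y_q$ is $1-\rho_q/(L_p+R)$, which is the one in \eqref{claim}. The remaining terms add up to at least $\frac12m_p$ precisely when
\begin{equation}\label{edge}
K\,L_p\geq R\left(\frac{m_p}{2}-J\right).
\end{equation}
It remains to check \eqref{edge} on every edge. For light $U$ we have $L_p=m_p$, $K=\frac12$, $R=1$ and $J=0$, so it holds with equality. From now on $U$ is heavy.

\subsection{Resistances in Heavy Configurations}

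Let $s_p=L_p-\frac32m_p$. We will show that $s_p\geq0$, with two exceptions:
\begin{equation}\label{exceptions}
s_p\geq-\tfrac3{10}\ \text{ for an edge }\II\to\IV~,\qquad s_p\geq-\tfrac16\ \text{ for an edge }\III\to\Iz~.
\end{equation}
Arrows point from child to parent.

For integers $t\geq0$ we have $\rho+t+t^2/\rho\geq\frac32t+\min(\rho,\frac32)$. For $\rho\leq2$ this follows from $t^2/\rho\geq t/2$. For $\rho\geq2$ it follows from $t/2-t^2/\rho\leq\rho/16\leq\rho-\frac32$. Hence \eqref{LM} gives
\begin{equation}\label{srec}
s_p\geq\min\left(\rho_p-\tfrac32,\,0\right)+\sum_c\big(s_c+\rho_p(\rho_c-1)\big)~.
\end{equation}
Assume the statement for the core children of $p$. Every term in the sum is then non-negative. In the two exceptional cases the terms are at least $-\frac3{10}+\frac3{10}$ and $-\frac16+\frac23$. This gives \eqref{exceptions}, and it gives $s_p\geq0$ whenever $\rho_p\geq\frac32$. The other cases are as follows.

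\begin{itemize}
\item If $p$ has type $\overline{\II}$, it has a child of type $\overline{\IV}$, so $s_p\geq-\frac3{10}+\frac35=\frac3{10}$.
\item If $p$ has type $\III$ and its $\Iz$ neighbor is a child, then $s_p\geq-\frac16+\frac43=\frac76$.
\item If $p$ has type $\E$, its child $c$ is the top curve of a cluster. We need $s_c+\rho_c-1\geq\frac12$. This is clear if $\rho_c\geq\frac32$, and otherwise it follows from the two preceding cases.
\item If $p$ has type $\E'$, its child has $\rho_c\geq2$, so $s_p\geq-\frac3{10}+\frac65$.
\end{itemize}
This completes the induction.

\subsection{Checking the Edges}

If $s_p\geq0$ and $J\geq0$, then \eqref{edge} follows from
\begin{equation}\label{simple}
K=u_p+\zeta_q\geq\tfrac13\rho_p\rho_q~.
\end{equation}
The only negative shift is that of $\overline{\II}$. We have $J=0$ for $\E\to\overline{\II}$, and $J=\frac5{48}-\frac1{30}>0$ for $\overline{\IV}\to\overline{\II}$. So $J<0$ only when $p$ has type $\overline{\II}$.

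If $q$ has type $\E$ or is the fictitious parent, \eqref{simple} reads $u_p\geq\frac13\rho_p$. If $p$ has type $\E$, it reads $\frac34+\zeta_q\geq\frac13\rho_q$. Both hold in every applicable column of Table \ref{tab:weights}. (The parent of an unbarred type $\II$ curve is always of type $\IV$.) The remaining edges with $s_p\geq0$ and $J\geq0$ are these:
\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccc|ccc|ccc}
\toprule
Edge & $K$ & $R/3$ & Edge & $K$ & $R/3$ & Edge & $K$ & $R/3$\\
\midrule
$\Iz\to\E'$ & $\frac78$ & $\frac45$ & $\E'\to\IV^*$ & $\frac{29}{24}$ & $\frac65$ & $\Iz\to\overline{\IV}$ & $1$ & $1$\\
$\IV^*\to\E'$ & $\frac{19}{12}$ & $\frac65$ & $\Iz\to\III$ & $\frac98$ & $\frac89$ & $\IV\to\Iz$ & $1$ & $1$\\
$\E'\to\Iz$ & $\frac{25}{24}$ & $\frac45$ & $\Iz\to\IV$ & $\frac{29}{24}$ & $1$ & $\overline{\IV}\to\overline{\II}$ & $\frac{73}{120}$ & $\frac35$\\
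\bottomrule
\end{tabular}
\end{center}
All of them satisfy \eqref{simple}. Three cases are left, and for these we check \eqref{edge} directly.

\begin{itemize}
\item For $\III\to\Iz$ we have $K=\frac54$, $R=\frac83$, $J>0$ and $L_p\geq\frac32m_p-\frac16\geq\frac43m_p$. So $KL_p\geq\frac53m_p>\frac12Rm_p$.
\item For $\II\to\IV$ we have $K=\frac23$, $R=\frac95$, $J=\frac1{18}$ and $L_p\geq\frac32m_p-\frac3{10}$. We need $m_p-\frac15\geq\frac9{10}m_p-\frac1{10}$, which holds for $m_p\geq1$.
\item If $p$ has type $\overline{\II}$, its parent has type $\E$ or is fictitious. Then $K=\frac{13}{30}$, $R=\frac65$, $J=-\frac1{10}$ and $L_p\geq\frac32m_p+\frac3{10}$. So $KL_p\geq\frac{13}{20}m_p+\frac{13}{100}>\frac35m_p+\frac{12}{100}$, as required.
\end{itemize}
This establishes \eqref{claim}, and with it \eqref{key}.

\section{Examples}
\label{sec:examples}

For the $(2,0)$ theory of type $A_r$, the pairing is the Cartan matrix and $v=\mathbf 1$. Then $X_i=\frac12i(r+1-i)$, which saturates \eqref{key} at both ends of the chain. Expanding an end curve separates one M5-brane from a stack of $r+1$, and gives $\Delta a=\frac{48}{7}r(r+1)$. Repeating this step saturates \eqref{main2} for every $s$.

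For $r$ small $E_8$ instantons, separating one M5-brane from the wall gives $\Delta a=\frac{12}{7}(4r+1)^2$ \cite{CDI}. At large $r$ this is four times the lower bound. For the cluster $(2,2,3)$ with its minimal gauge algebras, $v=(1,2,\frac{15}4)$ and $X=(\frac{59}{28},\frac{45}{14},\frac{65}{28})$, to be compared with $r/2=\frac32$.

Positivity of the Dirac pairing does not by itself imply our bounds. A chain of $r$ curves with $n_i=3$ and $\mathfrak g_i=\mathfrak{su}(3)$ would have a positive definite pairing, but $X_i\leq\frac{11}{4}$ for all $r$. Its $a$-anomaly would grow only linearly with $r$. Such chains are excluded by \eqref{sub} and \eqref{no46}, and this is where the geometry enters.

\section{The Value of $a$ for Vector Multiplets}
\label{sec:vectors}

We now ask for which $a_v$ the $a$-anomaly is monotonic, without requiring the sharp bound. By \eqref{schur} and \eqref{crude}, a step that expands the curve $i$ has
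\begin{equation}
\Delta a\geq\frac{192}{7}\,\frac{v_i^2}{n_i}-\lambda d_i~.
\end{equation}
This is positive if $d_i=0$ or $\lambda<\lambda_2$. The smallest $\lambda_2$ in Table \ref{tab:lambda} is $\frac{3025}{434}$. The rank one theory with $\mathfrak e_8$ on a $-12$ curve has exactly $\Delta a=248\left(\frac{3025}{434}-\lambda\right)$. Hence all tensor branch flows decrease $a$ if and only if $\lambda<\frac{3025}{434}$. Because the argument applies to each step, it also covers flows that start at a point of the tensor branch where some gauge fields are already massless.

In the Higgs mechanism of the IR-free gauge theory, each broken generator removes one vector multiplet and one hypermultiplet. This decreases $a$ if and only if $a_v+\frac{11}{210}>0$. The two conditions together give \eqref{window}.

The value $-\frac{251}{210}$ lies below this range, which accounts for the violations noted in \cite{CDI}. It is the anomaly of a non-unitary higher-derivative vector multiplet \cite{BTa}. A candidate within the range is provided by the mutual information of the ordinary free vector multiplet across a sphere in flat space, which gives $a_v=\frac1{14}$ (see appendix \ref{app}). With this choice a free theory has
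\begin{equation}
a=\frac{11n_h+199n_t+15n_v}{210}~,
\end{equation}
where $n_t$ is the number of tensor multiplets. Then $a$ is positive at every point of the tensor branch, it decreases under the Higgs mechanism, and the bounds \eqref{main1} and \eqref{main2} continue to hold.

We do not claim that this definition is unique. The logarithmic coefficient for a gauge field depends on the choice of operator algebra and on the treatment of charged states \cite{CHMP}. This is why we have stated our results for a range of $a_v$.

\section{The $c$-Anomalies}
\label{sec:c}

The three $c$-type Weyl anomalies are given by \cite{BTc,YZ,CDIc}
\begin{equation}
c_2=4\alpha-\tfrac{10}3\beta+\tfrac83\gamma+\tfrac{10}3\delta~,\qquad c_3=4\alpha-6\beta+8\gamma+2\delta~,\qquad c_1=\tfrac12(c_2+c_3)~.
\end{equation}
In this section we use these formulas and \eqref{aformula} for vector multiplets as well, so $\lambda=0$. The GS term \eqref{GS} contributes
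\begin{equation}
48\,v\cdot\eta^{-1}(h+\kappa k)~,\qquad\kappa=\tfrac13,\ \tfrac16,\ \tfrac12\quad\text{for}\quad c_1,\ c_2,\ c_3~.
\end{equation}
In one step, $\Delta c=48X_i(U)V_i'$, where $V_i'$ is obtained from $V_i$ by replacing $v$ with $h+\kappa k$. By \eqref{VN}, $V_i$ is a linear combination of the $v_j$ with non-negative coefficients. So $\Delta c/\Delta a$ is $\frac74$ times a weighted average of the ratios $(h_j+\kappa k_j)/(h_j+\frac14k_j)$. The same is then true for any sequence of steps.

We have $k_j\leq1\leq h_j$, and Table \ref{tab:lambda} shows that $k_j\geq-\frac13h_j$. Evaluating the ratio at $k_j/h_j=1$ and $k_j/h_j=-\frac13$, we find that every tensor branch flow obeys
\begin{equation}
\frac{56}{33}\leq\frac{\Delta c_1}{\Delta a}\leq\frac{28}{15}~,\qquad\frac{49}{30}\leq\frac{\Delta c_2}{\Delta a}\leq\frac{119}{66}~,\qquad\frac{35}{22}\leq\frac{\Delta c_3}{\Delta a}\leq\frac{21}{10}~.
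\end{equation}
In each case one endpoint is attained by the rank one E-string, and the other by $\mathfrak{su}(3)$ on a $-3$ curve. These flows were already singled out by the numerical survey of \cite{HR}. Together with \eqref{main1}, this shows that all four Weyl anomalies decrease by an amount that is at least quadratic in the rank. For instance $c_3$, which fixes the stress-tensor two-point function, satisfies $\Delta c_3\geq\frac{120}{11}r(r+1)$.

\appendix

\section{Mutual Information of a Free Vector Multiplet}
\label{app}

This appendix explains the value $a_v=\frac1{14}$. None of the inequalities above depends on it. The method is due to Casini and Huerta \cite{CH}. Its extension to $d\neq4$, including the reduction of the Maxwell field to scalars used here, is given in \cite{Maxwell}. We only convert the result to our normalization.

Let $I$ be the mutual information between a ball of radius $R$ and the exterior of a concentric ball of radius $R+\epsilon$. We define $a$ by $\frac12I\supset\frac7{12}\,a\log(R/\epsilon)$. For a six-dimensional scalar the coefficient of the logarithm is $\frac1{756}$, which reproduces $a=\frac1{441}$. For a four-dimensional scalar the coefficient is $-\frac1{90}$.

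A free field decomposes into radial modes with potential $(\nu^2-\frac14)/\varrho^2$, where $\varrho$ is the radial coordinate. For scalars in six and four dimensions the multiplicities are $\frac13\nu(\nu^2-\frac14)$ and $2\nu$, with $\nu=\frac12,\frac32,\ldots$. The six-dimensional Maxwell field has one mode for each non-constant scalar harmonic on $S^4$, and one for each transverse vector harmonic. Its modes have $\nu\geq\frac52$ and multiplicity
\begin{equation}
\tfrac13\nu\left(\nu^2-\tfrac14\right)+\nu\left(\nu^2-\tfrac94\right)=4\cdot\tfrac13\nu\left(\nu^2-\tfrac14\right)-2\nu~.
\end{equation}
Correcting for $\nu=\frac12$ and $\nu=\frac32$ gives
\begin{equation}
I_{\rm Maxwell}=4I_{{\rm scalar},6}-I_{{\rm scalar},4}+I_{\nu=1/2}-I_{\nu=3/2}~.
\end{equation}
The $\log(R/\epsilon)$ term of a single radial mode is a short-distance effect that does not depend on $\nu$, so it cancels between the last two terms. The Maxwell coefficient is therefore $\frac4{756}+\frac1{90}=\frac{31}{1890}$, which corresponds to $a=\frac{124}{4410}$. Adding the gaugino, a Weyl fermion with $a=\frac{191}{4410}$ \cite{CDIc}, gives $a_v=\frac1{14}$.

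\end{document}
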